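# ON THE CESÀRO AND PARAMETRIC BEHAVIOUR OF DISTRIBUTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Estrada, Gracia-Bondía and Várilly that Cesàro estimates for a distribution at infinity are equivalent to estimates for its dilates, up to moment terms. One argument covers every exponent other than the negative integers, with no condition on the support. It compares a primitive of the distribution with a smooth average of its own dilates. The identification of the moments and the characterization of the space $\mathcal K'$ follow.

## 1. Introduction

A spectral density is usually too irregular to have a pointwise asymptotic expansion, so one averages it. One may integrate it repeatedly, which gives Cesàro means. One may also dilate it and pair it with a test function, which gives parametric expansions such as that of the spectral action [2]. The main equivalence theorem of Estrada, Gracia-Bondía and Várilly [5, Theorem 2.4], which originates in Estrada's work [3], says that the two procedures carry the same information. For $\alpha\neq-1,-2,\dots$, the relation $f(x)=O(|x|^\alpha)$ holds in the Cesàro sense if and only if, for some constants $\mu_k$,

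$$
f(\lambda x)=\sum_{0\le k<-\alpha-1}\frac{(-1)^k\mu_k\,\delta^{(k)}(x)}{k!\,\lambda^{k+1}}+O(\lambda^\alpha)\qquad\text{as }\lambda\to\infty. \tag{1.1}
$$

The difficulty lies in passing from (1.1) to the Cesàro estimate. Integrating $f(\lambda x)$ repeatedly in $x$ introduces a polynomial whose coefficients depend on $\lambda$, and this polynomial has to be controlled.

The argument written out in [5] treats $\alpha>-1$ and distributions with support bounded on one side, for which the constants of integration can be fixed. It is brief, granted the structure theorem for bounded sets of distributions. For $\alpha<-1$ the authors indicate that one must first establish the existence of Cesàro moments, and they refer to [3] for that work. The passage to arbitrary supports also needs an argument, as an example in Section 2 shows. The version in [4] is stated for one-sided supports.

Two later methods handle arbitrary supports, and much more general comparison functions. They belong to the line of structure theorems begun by Łojasiewicz [8]. Vindas [13, 14] controls the constants of integration through a theory of asymptotically homogeneous functions; see also [11, Sections 2.10 and 2.12]. Neyt and Vindas [9, 10], working with ultradistributions, substitute $x=e^y$, apply a structure theorem for translates, and return by Faà di Bruno's formula. They reach exponents below $-1$ through a separate lemma on primitives. For the details of [3] and [14] we rely on the accounts in [4, 5, 10].

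Our proof does not estimate the polynomial at all. Let $F$ be a primitive of $f$ of high order $N$, and put

$$
u(\lambda)=\int_1^2F(\lambda x)\rho(x)\,dx,
$$

where the test function $\rho$ reproduces the value at $x=1$ of every polynomial of degree less than $N$. The unknown polynomial then cancels in $u(\lambda)-F(\lambda)$. Moreover, $u^{(N)}(\lambda)$ is $f(\lambda x)$ paired with a fixed test function, so the hypothesis bounds it directly. What remains is to integrate an ordinary $O$-estimate. No moments are constructed beforehand and no structure theorem is quoted. The cases $\alpha>-1$ and $\alpha<-1$ differ only in a choice of endpoint in Lemma 2.1.

The statements below are known; our contribution is this proof. Its ingredients also have a history. Kernels that reproduce polynomials were used by Calderón and Zygmund [1]. The splitting $F=(F-u)+u$ is a multiplicative relative of Schwartz's parametrix method [12], on which the closest earlier argument, that of [9, 10], also draws. The use of test functions supported away from the origin appears in [9, Section 3.4] and [10, Section 4]. The Taylor expansion for compactly supported distributions is that of Estrada and Kanwal [6].

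Section 2 contains the whole proof of the equivalence. Section 3 identifies the constants $\mu_k$ and recovers the characterization of $\mathcal K'$. Section 4 puts the result in the form used for spectral densities.

## 2. The equivalence theorem

We write $\mathcal D=\mathcal D(\mathbb R)$ and, for $\lambda>0$,

$$
\langle f(\lambda x),\phi(x)\rangle=\lambda^{-1}\langle f(x),\phi(x/\lambda)\rangle .
$$

This is a smooth function of $\lambda$, and it obeys the chain rule

$$
\frac{d}{d\lambda}\langle f(\lambda x),\phi(x)\rangle=\langle f'(\lambda x),x\phi(x)\rangle. \tag{2.1}
$$

Besides the elementary calculus of distributions, we use two textbook facts.

- *Uniform boundedness.* A pointwise bounded family of continuous linear functionals on a Fréchet space is dominated by one continuous seminorm.
- *Hahn–Banach.* A linear functional of norm at most $M$ on a subspace of $L^1[1,2]$ is given by integration against a function bounded by $M$.

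A real exponent is called **admissible** if it is not a negative integer.

**Definition 2.1** ([3, 5]). Let $f\in\mathcal D'$ and let $\alpha$ be admissible. The notation $f(x)=O(x^\alpha)\ (C)$ as $x\to+\infty$ means that, for some $N\ge 0$, a primitive $F$ of $f$ of order $N$ is locally integrable for large $x$ and satisfies

$$
F(x)=p(x)+O(x^{N+\alpha})\qquad\text{as }x\to+\infty, \tag{2.2}
$$

with $p$ a polynomial of degree less than $N$. The notion at $-\infty$ is obtained by reflection.

**Lemma 2.1.** *Let $g$ be locally integrable for large $x$, with $g(x)=O(x^\beta)$ and $\beta$ admissible. Then every primitive of $g$ of order $n$ equals $p(x)+O(x^{\beta+n})$ for some polynomial $p$ of degree less than $n$.*

*Proof.* One primitive of $g$ is $O(x^{\beta+1})$: take $\int_a^x g$, with $a$ large, if $\beta>-1$, and $-\int_x^\infty g$ if $\beta<-1$. Since $\beta+1$ is again admissible, this step can be repeated $n$ times. Any two primitives of order $n$ differ by a polynomial of degree less than $n$. ∎

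The choice of primitive in (2.2) is immaterial. Applying the lemma to $F-p$ shows that $N$ may be increased at will.

An example explains why we avoid reducing (1.1) to one-sided supports. The distribution $f=\mathrm{p.v.}\,(1/x)$ satisfies $f(\lambda x)=\lambda^{-1}f(x)$. Let $f_1$ equal $1/x$ for $x>1$ and $0$ elsewhere. Then

$$
\langle f_1(\lambda x),\phi(x)\rangle=\phi(0)\,\lambda^{-1}\log\lambda+O(\lambda^{-1}).
$$

So truncation need not preserve a parametric estimate, and any proof that it does must use admissibility. Condition (c) below is free of this difficulty.

**Theorem 2.2.** *Let $f\in\mathcal D'$ and let $\alpha$ be admissible. Put $r=0$ if $\alpha>-1$, and $r=j+1$ if $-j-2<\alpha<-j-1$ with $j\in\{0,1,2,\dots\}$. The following are equivalent.*

(a) *$f(x)=O(|x|^\alpha)\ (C)$ as $x\to\pm\infty$.*

(b) *There are constants $\mu_0,\dots,\mu_{r-1}$ such that, for every $\phi\in\mathcal D$,*

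$$
\langle f(\lambda x),\phi(x)\rangle=\sum_{k<r}\frac{\mu_k\,\phi^{(k)}(0)}{k!\,\lambda^{k+1}}+O(\lambda^\alpha)\qquad\text{as }\lambda\to\infty .
$$

(c) *$\langle f(\lambda x),\phi(x)\rangle=O(\lambda^\alpha)$ as $\lambda\to\infty$, for every $\phi\in\mathcal D$ supported in $1\le|x|\le2$.*

The equivalence of (a) and (b) is Theorem 2.4 of [5].

*Proof.* **(b) ⇒ (c).** For such $\phi$ the sum vanishes.

**(c) ⇒ (a).** By reflection it suffices to treat $x\to+\infty$. Let $\mathcal D_I$ be the Fréchet space of test functions supported in $I=[1,2]$. Its topology is given by the increasing norms $\|\phi^{(m)}\|_{L^1}$, because $\|\phi\|_{L^1}\le\|\phi\|_\infty\le\|\phi'\|_{L^1}$. For each $\phi\in\mathcal D_I$, the continuous function $\lambda^{-\alpha}\langle f(\lambda x),\phi(x)\rangle$ is bounded on $[1,\infty)$. Uniform boundedness gives $m$ and $M$ such that

$$
|\langle f(\lambda x),\phi(x)\rangle|\le M\lambda^\alpha\|\phi^{(m)}\|_{L^1}\qquad(\phi\in\mathcal D_I,\ \lambda\ge1).
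$$

For fixed $\lambda$, apply Hahn–Banach to the functional $\phi^{(m)}\mapsto(-1)^m\langle f(\lambda x),\phi(x)\rangle$. We obtain $f(\lambda x)=g_\lambda^{(m)}(x)$ on $(1,2)$, with $|g_\lambda|\le M\lambda^\alpha$.

Let $N=m+1$, and let $F$ be a primitive of $f$ of order $N$. Integrating $N$ times in $x$ gives

$$
F(\lambda x)=P_\lambda(x)+\lambda^N\int_1^x g_\lambda(t)\,dt\qquad\text{on }(1,2), \tag{2.3}
$$

where $P_\lambda$ is a polynomial of degree less than $N$. Thus $F$ is continuous on each interval $(\lambda,2\lambda)$, hence on $(1,\infty)$. For $\lambda>1$, letting $x\downarrow1$ in (2.3) gives $F(\lambda)=P_\lambda(1)$.

Choose $\rho\in\mathcal D_I$ with $\int x^k\rho(x)\,dx=1$ for $0\le k<N$. This is possible because no nonzero polynomial is orthogonal to $\mathcal D_I$, so these $N$ linear functionals are independent. Then $\int P_\lambda\rho=P_\lambda(1)=F(\lambda)$. Setting $u(\lambda)=\langle F(\lambda x),\rho(x)\rangle$, we find from (2.3) that

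$$
|u(\lambda)-F(\lambda)|\le M\|\rho\|_{L^1}\,\lambda^{N+\alpha}. \tag{2.4}
$$

On the other hand, (2.1) and (c) give

$$
u^{(N)}(\lambda)=\langle f(\lambda x),x^N\rho(x)\rangle=O(\lambda^\alpha). \tag{2.5}
$$

By Lemma 2.1, $u(\lambda)=p(\lambda)+O(\lambda^{N+\alpha})$ with $\deg p<N$. By (2.4) the same holds for $F$, which is (2.2).

**(a) ⇒ (b).** Take one $N>-\alpha$ that serves at both ends, and a primitive $F$ of order $N$. There are $R>0$ and polynomials $p_\pm$ of degree less than $N$ such that $|F-p_\pm|\le M|x|^{N+\alpha}$ for $\pm x>R$. Let $G=F-p_\pm$ on these half-lines and $G=0$ on $[-R,R]$. Then

$$
f=G^{(N)}+v,\qquad |G(x)|\le M|x|^{N+\alpha},\qquad \operatorname{supp}v\subseteq[-R,R]. \tag{2.6}
$$

With $h(t)=\langle v(x),\phi(tx)\rangle$, it follows that

$$
\langle f(\lambda x),\phi(x)\rangle=\frac{(-1)^N}{\lambda^N}\int G(\lambda x)\,\phi^{(N)}(x)\,dx+\frac1\lambda\,h\Bigl(\frac1\lambda\Bigr). \tag{2.7}
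$$

The first term is at most $M\lambda^\alpha\int|x|^{N+\alpha}|\phi^{(N)}(x)|\,dx$ in absolute value. Since $v$ has compact support, $h$ is smooth on $\mathbb R$, with $h^{(k)}(0)=\mu_k\phi^{(k)}(0)$ for $\mu_k=\langle v,x^k\rangle$. By Taylor's formula, the second term is the sum in (b) plus $O(\lambda^{-r-1})$. As $-r-1<\alpha$, this proves (b). ∎

Both error terms in (2.7) are uniform for $\phi$ in a bounded subset of $\mathcal D$. The theorem therefore holds whether (b) is read in the weak or the strong topology of $\mathcal D'$. The distribution $f_1$ above satisfies (c) for $\alpha=-1$ and has no expansion (1.1) with that exponent, so admissibility cannot be dropped.

## 3. Moments and the space $\mathcal K'$

Let $\mathcal K_\gamma$ be the space of smooth functions for which all the seminorms $\sup_x(1+|x|)^{k-\gamma}|\phi^{(k)}(x)|$ are finite. The symbol space $\mathcal K$ of Grossmann, Loupias and Stein [7] is their inductive limit. Thus a distribution lies in $\mathcal K'$ when it extends to a linear functional on $\mathcal K$ that is continuous on each $\mathcal K_\gamma$.

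**Definition 3.1** ([3, 5]). Let $f$ have support bounded on the left and let $\phi$ be smooth. Consider the primitive of $\phi f$ with support bounded on the left. We write $\langle f,\phi\rangle=L\ (C)$ if, for large $x$, this primitive equals $L+W^{(n)}$ for some $n\ge0$ and some locally integrable $W=o(x^n)$. Supports bounded on the right are handled by reflection, and a general $f$ is split into two such pieces.

The value $L$ is unique and linear in $f$ and $\phi$. It does not depend on the splitting, since two splittings differ by a compactly supported distribution.

**Proposition 3.1.** *Let $f$ satisfy the conditions of Theorem 2.2, and let $\phi\in\mathcal K_\gamma$ with $\alpha+\gamma<-1$. In the notation of (2.6),*

$$
\langle f,\phi\rangle=(-1)^N\int G\,\phi^{(N)}\,dx+\langle v,\phi\rangle\quad(C). \tag{3.1}
$$

*The expansion in Theorem 2.2(b) holds for such $\phi$, and $\mu_k=\langle f,x^k\rangle\ (C)$ for $k<r$.*

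*Proof.* The integrand is $O(|x|^{\alpha+\gamma})$, so the integral converges. By linearity and reflection, it suffices to prove (3.1) when $v=0$ and $G$ vanishes on the left half-line. Leibniz's rule gives

$$
\phi\,G^{(N)}=\sum_{i=0}^N(-1)^i\binom Ni\bigl(\phi^{(i)}G\bigr)^{(N-i)} .
$$

For $i<N$ we have $\phi^{(i)}G=O(x^{N-i+\alpha+\gamma})=o(x^{N-i-1})$, so the $i$-th term contributes $0$ by Definition 3.1. The term $i=N$ contributes the integral in (3.1).

Applying (3.1) to $\phi(x/\lambda)$ gives (2.7), whose two terms are estimated as before. Finally, if $k<r$ then $\alpha+k<-1$ and $k<N$. So (3.1) applies to $x^k$ and yields $\langle v,x^k\rangle=\mu_k$. ∎

We can now recover Theorem 2.5 of [5].

**Theorem 3.2.** *For $f\in\mathcal D'$ the following are equivalent.*

(a) *$f\in\mathcal K'$.*

(b) *$f(x)=O(|x|^\alpha)\ (C)$ as $x\to\pm\infty$, for every admissible $\alpha$.*

(c) *There are constants $\mu_k$ such that, weakly as $\lambda\to\infty$,*

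$$
f(\lambda x)\sim\sum_{k\ge0}\frac{(-1)^k\mu_k\,\delta^{(k)}(x)}{k!\,\lambda^{k+1}} .
$$

*Proof.* Conditions (b) and (c) are equivalent by Theorem 2.2, since by Proposition 3.1 the $\mu_k$ do not depend on $\alpha$.

If (b) holds, Cesàro evaluation extends $f$ to all of $\mathcal K$. Formula (3.1), with $\alpha<-\gamma-1$, shows that this extension is continuous on $\mathcal K_\gamma$.

If (a) holds, take $\phi\in\mathcal D$ supported in $1\le|x|\le2$. The functions $\lambda^\gamma\phi(x/\lambda)$, $\lambda\ge1$, form a bounded set in $\mathcal K_\gamma$. Hence $\langle f(\lambda x),\phi(x)\rangle=O(\lambda^{-\gamma-1})$ for every $\gamma$, and Theorem 2.2 gives (b). ∎

## 4. Expansions of spectral densities

For admissible $a$, let $x_+^a$ denote the usual homogeneous distribution of degree $a$ that is supported in $[0,\infty)$ and equals $x^a$ for $x>0$.

**Corollary 4.1.** *Let $f\in\mathcal D'$ be supported in $[0,\infty)$, and let $\alpha,a_1,\dots,a_s$ be admissible. Then*

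$$
f(x)=\sum_i c_i\,x^{a_i}+O(x^\alpha)\quad(C)\qquad\text{as }x\to+\infty
$$

*if and only if, for every $\phi\in\mathcal D_I$,*

$$
\langle f(x),\phi(tx)\rangle=\sum_i c_i\,\langle x_+^{a_i},\phi\rangle\,t^{-a_i-1}+O(t^{-\alpha-1})\qquad\text{as }t\downarrow0. \tag{4.1}
$$

*In that case $f$ is tempered, and there are constants $\mu_k$ such that (4.1) holds for every Schwartz function $\phi$ once $\sum_{k<r}\mu_k\phi^{(k)}(0)\,t^k/k!$ is added on the right.*

*Proof.* Apply Theorem 2.2 and Proposition 3.1 to $f-\sum_ic_ix_+^{a_i}$, with $t=1/\lambda$. This distribution is tempered by (2.6), and on Schwartz functions (3.1) is the ordinary pairing. ∎

If $H$ is a positive selfadjoint operator with compact resolvent and $f$ is the derivative of its counting function, the left side of (4.1) is $\operatorname{Tr}\phi(tH)$. An expansion of this trace for cutoffs supported in $[1,2]$ is therefore equivalent to a Cesàro expansion of the density. It also implies the expansion for all Schwartz cutoffs, the only further data being the constants $\mu_k$.

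## References

1. Calderón, A. P., Zygmund, A.: Local properties of solutions of elliptic partial differential equations. Studia Math. **20**, 171–225 (1961)
2. Chamseddine, A. H., Connes, A.: Universal formula for noncommutative geometry actions: Unification of gravity and the Standard Model. Phys. Rev. Lett. **77**, 4868–4871 (1996)
3. Estrada, R.: The Cesàro behaviour of distributions. Proc. R. Soc. Lond. A **454**, 2425–2443 (1998)
4. Estrada, R., Fulling, S. A.: Distributional asymptotic expansions of spectral functions and of the associated Green kernels. arXiv:funct-an/9710003
5. Estrada, R., Gracia-Bondía, J. M., Várilly, J. C.: On summability of distributions and spectral geometry. Commun. Math. Phys. **191**, 219–248 (1998); arXiv:funct-an/9702001
6. Estrada, R., Kanwal, R. P.: A Distributional Approach to Asymptotics, 2nd edition. Boston: Birkhäuser 2002
7. Grossmann, A., Loupias, G., Stein, E. M.: An algebra of pseudodifferential operators and quantum mechanics in phase space. Ann. Inst. Fourier (Grenoble) **18**, 343–368 (1968)
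8. Łojasiewicz, S.: Sur la valeur et la limite d'une distribution en un point. Studia Math. **16**, 1–36 (1957)
9. Neyt, L., Vindas, J.: Structural theorems for quasiasymptotics of ultradistributions. Asymptot. Anal. **114**, 1–18 (2019); arXiv:1809.08665
10. Neyt, L., Vindas, J.: Asymptotic boundedness and moment asymptotic expansion in ultradistribution spaces. Appl. Anal. Discrete Math. **14**, 364–381 (2020); arXiv:1906.06232
11. Pilipović, S., Stanković, B., Vindas, J.: Asymptotic Behavior of Generalized Functions. Singapore: World Scientific 2012
12. Schwartz, L.: Théorie des distributions. Paris: Hermann 1966
13. Vindas, J.: Structural theorems for quasiasymptotics of distributions at infinity. Publ. Inst. Math. (Beograd) **84(98)**, 159–174 (2008)
14. Vindas, J.: The structure of quasiasymptotics of Schwartz distributions. Banach Center Publ. **88**, 297–314 (2010)
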